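\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}

\title{GLL-type Nonmonotone Line Search Is Provably Faster:\\ Sharp Memory Thresholds for Curved Valleys\\ and the Maratos Effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The existing rate theory for the nonmonotone line search of Grippo, Lampariello and Lucidi (GLL) recovers the rates of monotone methods. We prove that the GLL rule does strictly better in the two situations that motivated nonmonotone techniques, and we determine the memory $m$ that it needs. First, consider a minimizer with Kurdyka-{\L}ojasiewicz exponent $1-1/p$ at the end of a valley. This covers every degenerate isolated minimizer of corank one of an analytic function. A Newton-type method with plain GLL backtracking converges there R-linearly whenever $2^m\ge p$, and this threshold is exact for the method. In curved valleys with $p\ge6$, monotone gradient, regularized Newton, trust-region and cubic regularization methods converge only sublinearly. The same exponential separation holds for the unmodified Newton direction on a polynomial in two variables. Second, the GLL rule alone removes the Maratos effect from sequential quadratic programming, with no second-order correction. The memory required is independent of the curvature and conditioning of the problem, and we find it up to an additive constant.
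\end{abstract}

\noindent{\bf Keywords:} GLL-type nonmonotone line search, KL property, degenerate minimizers, Newton's method, Maratos effect.

\noindent{\bf MSC Classification:} 90C26, 65K05, 49M15, 90C55.

\section{Introduction}

Nonmonotone techniques entered optimization as a way to gain speed. Grippo, Lampariello and Lucidi \cite{GLL} observed that insisting on descent can slow Newton's method down badly in a narrow curved valley. Chamberlain et al.\ \cite{CPLP} relaxed descent because a nonsmooth merit function can reject superlinearly convergent steps, a phenomenon known as the Maratos effect \cite{Maratos}. The GLL rule compares a trial value with the largest of the last $m+1$ objective values, and it is now a standard tool. Its convergence theory, however, does not explain why one should take $m>0$. This paper proves that the rule improves the order of convergence in both of the original situations.

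\subsection{Related work}

Dai \cite{Dai} proved R-linear convergence of GLL methods for strongly convex functions, and Cartis et al.\ \cite{CST} recovered the order of the monotone worst-case complexity. Under the Kurdyka-{\L}ojasiewicz (KL) property, the monotone theory of \cite{ABS} was extended to the GLL rule in \cite{QP,JW} and by Qian, Tao, Pan and Qi \cite{QTPQ}, whose paper is our starting point. For KL exponent $\theta$, they obtain a linear rate if $\theta\le1/2$ and the rate $k^{(1-\theta)/(1-2\theta)}$ if $\theta>1/2$. These are the rates already known for $m=0$.

Faster convergence at degenerate solutions is known by other means. Griewank \cite{Griewank} proved linear convergence of undamped Newton steps from starlike domains at regular singularities. Fischer et al.\ \cite{FIS} showed that a monotone search accepts these steps under a 2-regularity condition. The idea of alternating steps toward a valley with steps along it goes back to Gelfand and Tsetlin \cite{GT}. Davis et al.\ \cite{DDJ} used it, with Polyak steps and no line search, to obtain nearly linear convergence under quartic growth. Our direction rule borrows this idea. The observation that a curved valley forces descent paths to take short steps underlies the lower bound of Jarre \cite{Jarre}.

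For the Maratos effect, the closest work is that of Panier and Tits \cite{PT}; see also \cite{BPTZ}. They showed that the GLL rule keeps accepting unit steps once such steps have begun, and they used the second-order correction of Mayne and Polak \cite{MP} to start the process. To our knowledge, it was not known whether the correction can be dropped.

\subsection{General iterative framework}

Let $\Phi:\R^n\to\R$ be the objective. At $x^k$ we are given a direction $d^k$ with directional derivative $D_k<0$. Fix $\sigma\in(0,1/2)$ and an integer $m\ge0$, and put $R_k:=\max\{\Phi(x^i): \max\{k-m,0\}\le i\le k\}$. All our positive results use standard GLL backtracking.
\begin{description}
\item[H1.] $x^{k+1}=x^k+\alpha_kd^k$, where $\alpha_k$ is the largest $\alpha\in\{1,\frac12,\frac14,\dots\}$ such that
\begin{equation}\label{gll}
\Phi(x^k+\alpha d^k)\le R_k+\sigma\alpha D_k .
\end{equation}
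\end{description}
In a valley, we single out an infinite set $\mathcal K$ of iterations that move along it. Write $k'$ for the successor of $k$ in $\mathcal K$. We require the following for all $k\in\mathcal K$.
\begin{description}
\item[H2.] $k'-k\le m+1$.
\item[H3.] $\Phi(x^{k'}+\alpha_kd^{k'})\le\Phi(x^{k+1})+\sigma\alpha_kD_{k'}$.
\item[H4.] There are $x^*$, constants $c\in(0,1)$ and $C>0$, and numbers $\rho_k>0$ such that $\rho_{k'}\le(1-c\alpha_k)\rho_k$ and $\|x^i-x^*\|\le C\rho_k$ for $k\le i<k'$.
\end{description}
Three comments may help. (i) For $m=0$, H1 is the Armijo rule. (ii) A step along a curved valley ends on its wall, at a peak $\Phi(x^{k+1})$. Condition H3 says that the same steplength produces a lower peak next time, and H2 says that the old peak is still remembered. Thus the steplength never has to shrink. (iii) We use the original decrease term of \cite{GLL}. The quadratic term $a\|x^{k+1}-x^k\|^2$ of \cite{QTPQ} is too demanding for Newton steps at degenerate minimizers.

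\subsection{Main contributions}

\begin{description}
\item[(1)] We give a Newton-type method with line search H1 that converges R-linearly to any \emph{valley minimizer of order $p$} among its cluster points, provided that $2^m\ge p$ (Theorem~\ref{main}). The KL exponent there is $1-1/p$, for which the rate in \cite{QTPQ} is $k^{-1/(p-2)}$. The method does not know $p$, and $m=10$ covers all $p\le1024$. If $2^m<p$, convergence can be sublinear (Theorem~\ref{sharp}).

\item[(2)] In a curved valley with $p\ge6$, a large class of monotone methods has error at least of order $k^{-4/(p-4)}$ (Theorem~\ref{monotone}). So the memory reduces the iteration count from a power of $1/\varepsilon$ to $O(\log(1/\varepsilon))$. This separation also occurs for the pure Newton direction with $m=1$ (Theorem~\ref{newton}).

\item[(3)] For sequential quadratic programming (SQP) with an exact penalty function, H1 eventually accepts all unit steps if $(16/9)^m\ge3K+3/2$, where $K$ depends only on the penalty term and the multiplier (Theorem~\ref{maratos}). This can fail if $(16/9)^m<K/4$ (Proposition~\ref{maratos-sharp}). In particular, $m=10$ suffices whenever the penalty parameter exceeds the multiplier norm by two percent.
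\end{description}

\subsection{Organization}

Section~\ref{prelim} describes the geometry of a valley. Section~\ref{conv} proves the linear rate and the lower bounds. Section~\ref{appl} treats the classical Newton and SQP methods, and Section~\ref{concl} concludes.

\section{Preliminaries}\label{prelim}

\subsection{Notation}

For nonnegative quantities, $A\lesssim B$ means $A\le CB$ with a constant independent of the point, the iteration and the steplength $\alpha\in(0,1]$. We write $A\asymp B$ if also $B\lesssim A$. The letters $c,C$ denote such positive constants. A function of $(u,\alpha)$ is $O_i$ if it is $O(\|u\|^i)$ and its $u$-derivative is $O(\|u\|^{i-1})$, for small $u\ne0$. For a smooth $f$ we write $g=\nabla f(x)$ and $H=\nabla^2f(x)$.

\subsection{Valley minimizers}

Let $x^*$ be a local minimizer of a real analytic $f$, and let $r=\dim\ker\nabla^2f(x^*)$. Choose orthonormal coordinates $x=(u,y)\in\R^r\times\R^{n-r}$ and normalize $f$ so that
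\[
x^*=0,\qquad f(0)=0,\qquad \nabla^2f(0)={\rm diag}(0,B),\quad B\succ0 .
\]
Let $P(x)$ be the spectral projector of $H$ for its $n-r$ largest eigenvalues. It is analytic near $0$, and $P\nabla f$ has derivative ${\rm diag}(0,B)$ at $0$. A vector in the range of $P(x)$ vanishes if its $y$-part does. By the implicit function theorem, the set $\{P\nabla f=0\}$ is therefore locally an analytic graph $\Gamma(u)=(u,\gamma(u))$, with $\gamma(0)=0$ and $\gamma'(0)=0$. We call it the \emph{floor}, and we set
\[
\varphi(u):=f(\Gamma(u)),\qquad v:=y-\gamma(u),\qquad \rho:=\|u\| .
\]
Let $\varphi_p$ and $\gamma_j$ be the first nonzero homogeneous Taylor terms of $\varphi$ and $\gamma$, of degrees $p$ and $j$. Put $j=\infty$ if $\gamma\equiv0$. Then $j\ge2$, and if $\varphi\not\equiv0$, the degree $p$ is even and at least $4$.

\begin{definition}
The point $x^*$ is a \emph{valley minimizer of order $p$} if $r\ge1$, $\varphi\not\equiv0$, and
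\begin{itemize}
\item[(a)] $\nabla^2\varphi_p(u)\succ0$ for all $u\ne0$;
\item[(b)] either $2j\ge p$, or $\gamma_j(u)\ne0$ for all $u\ne0$.
\end{itemize}
The valley is \emph{curved} if $j=2$ and $\gamma_2(u)\neq0$ for all $u\ne0$.
\end{definition}

If $r=1$ and $\varphi\not\equiv0$, then (a) and (b) hold automatically. A curved example of any corank is $f(u,y)=\|u\|^p+(y-\|u\|^2)^2$.

\subsection{Technical lemmas}

In Lemmas~\ref{geometry} and~\ref{corrector}, $x^*=0$ is a valley minimizer of order $p$ and $x$ is close to it.

\begin{lemma}\label{geometry}
Put $G(u):=\nabla f(\Gamma(u))$.
\begin{description}
\item[(i)] We have $G(u)=(\nabla\varphi_p(u),0)+O(\rho^p)$ and
\[
\|Pg\|\asymp\|v\|,\qquad \|g\|\asymp\|v\|+\rho^{p-1},\qquad f(x)\asymp\|v\|^2+\rho^p .
\]
Moreover, with an analytic symmetric matrix $M$ satisfying $M(0,0)=B$,
\begin{equation}\label{split}
f(x)=\varphi(u)+\tfrac12v^{\top}M(u,v)v+O(\rho^p\|v\|).
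\end{equation}
\item[(ii)] $\|H(\zeta,\gamma'(u)\zeta)\|\lesssim(\rho^{p-2}+\|v\|)\|\zeta\|$ for $\zeta\in\R^r$. The $r$ smallest eigenvalues of $H$ are $O(\rho^{p-2}+\|v\|)$.
\item[(iii)] For $u\ne0$, $\nabla^2f(\Gamma(u))\succeq c\rho^{p-2}I$. The Newton direction at $\Gamma(u)$ is $(\delta,\gamma'(u)\delta)+O(\rho^p)$, where $\delta=\delta(u)=-u/(p-1)+O_2$.
\end{description}
\end{lemma}

\begin{proof}
(i) Since $G(u)\in\ker P(\Gamma(u))$, its blocks satisfy $\|G_y\|\lesssim\rho\|G_u\|$. Together with $\nabla\varphi=G_u+\gamma'^{\top}G_y$, this gives the formula for $G$. Condition (a) and Euler's identity give $\varphi_p\asymp\rho^p$ and $\|\nabla\varphi_p\|\asymp\rho^{p-1}$. The map $P\nabla f$ vanishes on the floor and has derivative ${\rm diag}(0,B)$ at $0$, so $\|Pg\|\asymp\|v\|$. The estimate of $\|g\|$ follows from this and $g=G(u)+O(\|v\|)$. Taylor's formula in $v$ gives \eqref{split}, and hence the estimate of $f$.

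(ii) We have $\nabla^2f(\Gamma(u))(\zeta,\gamma'\zeta)=G'(u)\zeta$ and $H=\nabla^2f(\Gamma(u))+O(\|v\|)$. Analyticity gives $G'=(\nabla^2\varphi_p,0)+O(\rho^{p-1})$, which proves the inequality. It holds on an $r$-dimensional subspace, so it implies the eigenvalue bound.

(iii) Work at $\Gamma(u)$. From $H_{uu}+H_{uy}\gamma'=G_u'$ and $H_{yu}+H_{yy}\gamma'=G_y'$, the Schur complement of $H_{yy}$ is
\[
S=G_u'-H_{uy}H_{yy}^{-1}G_y'=\nabla^2\varphi_p+O(\rho^{p-1})\succeq c\rho^{p-2}I .
\]
This gives the bound on $H$. Write the Newton direction as $(\delta,\gamma'\delta)+(0,z)$. Block elimination yields
\[
S\delta=-G_u+H_{uy}H_{yy}^{-1}G_y,\qquad z=-H_{yy}^{-1}(G_y+G_y'\delta).
\]
Since $\nabla^2\varphi_p(u)u=(p-1)\nabla\varphi_p(u)$, the function $S(\delta+u/(p-1))$ is analytic and $O(\rho^p)$, so it is $O_p$. As $S^{-1}=O_{2-p}$, we get $\delta+u/(p-1)=O_2$, and then $z=O(\rho^p)$.
\end{proof}

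The next lemma describes a Newton step confined to the range of $P$. For one of its claims we need the condition
\begin{equation}\label{cubic}
\nabla^3_{yyy}f(0)[z,z]\ne0\quad\text{for all } z\ne0 .
\end{equation}

\begin{lemma}\label{corrector}
Let $d\in{\rm range}\,P(x)$ solve $Hd=-Pg$, and let $x^+=x+d$ have coordinates $(u^+,v^+)$. Then $\|d\|\asymp\|v\|$, $f(x^+)\le f(x)+\sigma\langle g,d\rangle$, and
\begin{equation}\label{corr}
\|u^+-u\|\lesssim\|x\|\,\|v\|,\qquad \|v^+\|\lesssim\|v\|\,(\|v\|+\rho^{p-1}).
\end{equation}
If \eqref{cubic} holds, then also $\|v\|\lesssim\|v^+\|^{1/2}+\rho^{p-1}$.
\end{lemma}

\begin{proof}
On the range of $P$, the matrix $H$ is uniformly positive definite. Hence $\|d\|\asymp\|v\|$ and $-\langle g,d\rangle\asymp\|d\|^2$. Also $f(x^+)=f(x)+\frac12\langle g,d\rangle+O(\|d\|^3)$, which gives the decrease because $\sigma<1/2$. The first bound in \eqref{corr} follows from $P(x)=P(0)+O(\|x\|)$.

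Put $\tilde g=(I-P(x))g$. Then $\nabla f(x^+)=\tilde g+\frac12\nabla^3f(x)[d,d]+O(\|d\|^3)$ and $P(x)\tilde g=0$. Therefore
\begin{equation}\label{wplus}
P(x^+)\nabla f(x^+)=\tfrac12P(x^+)\nabla^3f(x)[d,d]+O(\|d\|\|\tilde g\|+\|d\|^3).
\end{equation}
From $g=G(u)+H(0,v)+O(\|v\|^2)$ and Lemma~\ref{geometry}(ii), we have $\|\tilde g\|\lesssim\rho^{p-1}+(\rho^{p-2}+\|v\|)\|v\|$. The left side of \eqref{wplus} has norm $\asymp\|v^+\|$, which gives the second bound in \eqref{corr}. Under \eqref{cubic}, the first term on the right has norm $\asymp\|v\|^2$. Then $\|v\|^2\lesssim\|v^+\|+\|v\|\rho^{p-1}$, and the last claim follows.
\end{proof}

\begin{lemma}\label{slow}
Let $\nu>1$ and $t_{k+1}\ge t_k-Ct_k^{\nu}$, where $t_k>0$ and $Ct_k^{\nu-1}\le1/2$ for all $k$. Then $t_k\gtrsim(t_0^{1-\nu}+k)^{-1/(\nu-1)}$.
\end{lemma}

\begin{proof}
We have $t_{k+1}^{1-\nu}\le t_k^{1-\nu}(1-Ct_k^{\nu-1})^{1-\nu}\le t_k^{1-\nu}+C'$. Sum over $k$.
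\end{proof}

\begin{lemma}\label{ratchet}
Under H1--H4, $x^k\to x^*$ R-linearly, and $\alpha_k$ is nondecreasing on $\mathcal K$.
\end{lemma}

\begin{proof}
By H2, $R_{k'}\ge\Phi(x^{k+1})$. By H3, the steplength $\alpha_k$ passes \eqref{gll} at iteration $k'$, so $\alpha_{k'}\ge\alpha_k$. By H4, $\rho_k$ decreases geometrically along $\mathcal K$, whose gaps are at most $m+1$.
\end{proof}

\section{Full convergence}\label{conv}

In this section $\Phi=f$ is real analytic and $D_k=\langle g^k,d^k\rangle$. The method below is not told $p$, $r$ or the optimal value, and it stops if $g^k=0$.

\medskip
\noindent{\bf Algorithm 1 (spectral Newton directions with GLL backtracking).} For $k=0,1,\dots$:
\begin{enumerate}
\item Compute orthonormal eigenpairs $(\lambda_i,e_i)$ of $\nabla^2f(x^k)$. Let $P_k$ project onto the span of the $e_i$ with $\lambda_i\ge\|g^k\|^{1/2}$.
\item If $\|P_kg^k\|\ge\|g^k\|^2$, call the iteration a \emph{corrector} and set
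\[
d^k=-\sum_{\lambda_i\ge\|g^k\|^{1/2}}\frac{\langle g^k,e_i\rangle}{\lambda_i}\,e_i .
\]
Otherwise call it a \emph{predictor} and set
\[
d^k=-\sum_i\frac{\langle g^k,e_i\rangle}{\max\{|\lambda_i|,\ \|g^k\|\log(2+1/\|g^k\|)\}}\,e_i .
\]
\item Obtain $x^{k+1}$ from H1.
\end{enumerate}

Near a valley minimizer, Lemma~\ref{geometry} gives $\rho^{p-2}+\|v\|=o(\|g\|^{1/2})$, because $p>3$. Hence $P_k=P(x^k)$, and a corrector is the step of Lemma~\ref{corrector}, accepted with $\alpha_k=1$. By Lemma~\ref{geometry}(i),
\begin{equation}\label{switch}
\|v\|\gtrsim\rho^{2p-2}\ \text{ at a corrector},\qquad \|v\|\lesssim\rho^{2p-2}\ \text{ at a predictor}.
\end{equation}

\subsection{Ensuring conditions H2--H4}

Let $J:=\lceil\log_2p\rceil$. The next proposition is the core of the paper.

\begin{proposition}\label{cycle}
Let $m\ge0$ be arbitrary, and let iteration $k$ be a predictor sufficiently close to a valley minimizer of order $p$. Put $u=u^k$, $\rho=\|u\|$, $\alpha=\alpha_k$ and $\beta=\alpha/(p-1)$. Then there is a next predictor $k'$, and
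\begin{description}
\item[(i)] $k'-k-1\le J$, $\ u^{k'}=(1-\beta)u+O(\alpha\rho^2)$, and $\|x^i\|\asymp\|u^i\|\asymp\rho$ for $k\le i\le k'$;
\item[(ii)] the inequality in H3 holds.
\end{description}
\end{proposition}

\begin{proof}
{\bf Step 1: the trial points.} Write $x=x^k$ and $d=d^k$. By \eqref{switch}, $\rho>0$, and the gradient and Hessian at $x$ differ from those at $\Gamma(u)$ by $O(\rho^{2p-2})$. Thus $H\succeq c\rho^{p-2}I$, while $\|g\|\log(2+1/\|g\|)=o(\rho^{p-2})$. So $d$ is the Newton direction. It differs from the Newton direction at $\Gamma(u)$ by $O(\rho^{2-p}\rho^{2p-2})$, and Lemma~\ref{geometry}(iii) gives
\[
d=(\delta,\gamma'(u)\delta)+O(\rho^p),\qquad D_k=-\frac{p}{p-1}\varphi_p(u)+O(\rho^{p+1}).
\]
In this step, let $\alpha$ be any number in $[\rho^{p-2}/2,1]$, so that $\|v^k\|\lesssim\alpha\rho^p$. Define
\[
E:=\gamma(u+\alpha\delta)-\gamma(u)-\alpha\gamma'(u)\delta,\qquad q(u,\alpha):=\tfrac12E^{\top}M(u+\alpha\delta,-E)\,E .
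\]
Then $E=O(\alpha^2\rho^2)$. The point $x+\alpha d$ has $(u,v)$-coordinates $(u+\alpha\delta,-E)+O(\alpha\rho^p)$, and the gradient there is $O(\rho^2)$. By \eqref{split},
\begin{equation}\label{peak}
f(x+\alpha d)=\varphi(u+\alpha\delta)+q(u,\alpha)+O(\alpha\rho^{p+2}),\qquad f(x)=\varphi(u)+O(\alpha\rho^{p+2}).
\end{equation}
Next,
\[
\varphi(u+\alpha\delta)-\varphi(u)=-\big(1-(1-\beta)^p\big)\varphi_p(u)+O(\alpha\rho^{p+1}),
\]
and $1-(1-\beta)^p\ge p\beta\,(1-(p-1)\beta/2)\ge p\beta/2$. Since $\sigma<1/2$, it follows that
\begin{equation}\label{test}
f(x+\alpha d)-\sigma\alpha D_k\le\varphi(u)+q(u,\alpha)-c\alpha\rho^p .
\end{equation}
Now $q\lesssim\alpha^4\rho^4$, which is $o(\alpha\rho^p)$ if $\alpha\le\rho^{p-2}$. So every $\alpha\in[\rho^{p-2}/2,\rho^{p-2}]$ passes \eqref{gll}. This interval contains a power of $1/2$. Hence $\alpha_k\ge\rho^{p-2}/2$, and \eqref{peak} applies to $\alpha=\alpha_k$.

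{\bf Step 2: the return to the floor.} From now on $\alpha=\alpha_k$. Step 1 gives $\|v^{k+1}\|\lesssim\alpha\rho^2$ and $u^{k+1}=u+\alpha\delta+O(\alpha\rho^p)$. By \eqref{corr}, each subsequent corrector at least halves $\|v\|$, and together they move $u$ by $O(\alpha\rho^3)$.

If $\|v\|\lesssim\rho^e$ before a corrector, then $\|v\|\lesssim\rho^{e+\min\{e,p-1\}}$ after it. Starting from $e=2$, the exponent is $2^J\ge p$ after $J-1$ correctors, and it exceeds $2p-2$ after $J$ of them. By \eqref{switch}, at most $J$ correctors occur. Therefore $k'$ exists and
\begin{equation}\label{uprime}
u':=u^{k'}=u+\alpha\delta+O(\alpha\rho^3)=(1-\beta)u+O(\alpha\rho^2).
\end{equation}
Since $\beta\le1/3$, this proves (i), and $\rho/2\le\|u'\|\le\rho$.

{\bf Step 3: the next peak is lower.} We claim that
\begin{equation}\label{qmono}
q(u',\alpha)\le q(u,\alpha)+O(\alpha\rho^{p+1}).
\end{equation}
This is trivial if $\gamma\equiv0$. Otherwise, $\delta=-u/(p-1)+O_2$ gives
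\[
E=\alpha^2\int_0^1(1-t)\,\gamma''(u+t\alpha\delta)[\delta,\delta]\,dt=\alpha^2\big(\kappa_\alpha\gamma_j(u)+O_{j+1}\big),
\]
where $\kappa_\alpha=j(j-1)(p-1)^{-2}\int_0^1(1-t)(1-t\beta)^{j-2}dt\asymp1$. Hence
\begin{equation}\label{qform}
q(u,\alpha)=\alpha^4\big(\kappa_\alpha^2\psi(u)+O_{2j+1}\big),\qquad \psi:=\tfrac12\gamma_j^{\top}B\gamma_j\ge0 .
\end{equation}
At a point $\tilde u=u+t(u'-u)$ with $t\in[0,1]$, \eqref{uprime} gives $u'-u=-\beta\tilde u/(1-t\beta)+O(\alpha\rho^2)$. The function $\psi$ is homogeneous of degree $2j$. By Euler's identity and the mean value theorem, for some such $\tilde u$,
\[
q(u',\alpha)-q(u,\alpha)\le\alpha^5\big(-c\,\psi(\tilde u)+C\rho^{2j+1}\big).
\]
If $2j\ge p$, this is at most $C\alpha\rho^{p+1}$. If $\gamma_j$ vanishes only at $0$, then $\psi(\tilde u)\asymp\rho^{2j}$ and it is negative. So condition (b) gives \eqref{qmono}.

Since $\alpha\ge\|u'\|^{p-2}/2$, we may apply \eqref{test} at $x^{k'}$ with the same $\alpha$. By \eqref{uprime}, $\varphi(u')=\varphi(u+\alpha\delta)+O(\alpha\rho^{p+2})$. Using \eqref{qmono} and then \eqref{peak}, we obtain
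\begin{align*}
f(x^{k'}+\alpha d^{k'})-\sigma\alpha D_{k'}
&\le\varphi(u')+q(u',\alpha)-c\alpha\rho^p\\
&\le\varphi(u+\alpha\delta)+q(u,\alpha)-c\alpha\rho^p+O(\alpha\rho^{p+1})\ \le\ f(x^{k+1}).
\end{align*}
This proves (ii).
\end{proof}

\subsection{Convergence rate}

\begin{theorem}\label{main}
Let $f$ be real analytic with $\{f\le f(x^0)\}$ bounded, and let Algorithm 1 generate an infinite sequence. Then $g^k\to0$. Suppose that a cluster point $x^*$ is a local minimizer.
\begin{description}
\item[(i)] If $x^*$ is a valley minimizer of order $p$, then $x^k\to x^*$. If $2^m\ge p$, the convergence is R-linear.
\item[(ii)] If $r=0$ or $\varphi\equiv0$, then $x^k\to x^*$ R-quadratically.
\end{description}
In particular, these cases cover every local minimizer whose Hessian has corank at most one.
\end{theorem}

\begin{proof}
The proof that $g^k\to0$ follows \cite{GLL}. The iterates stay in the level set, and the direction rule gives
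\[
-D_k\gtrsim\|g^k\|^4,\qquad \|d^k\|\le\max\{\|g^k\|^{1/2},\,1/\log(2+1/\|g^k\|)\}.
\]
Backtracking yields $\alpha_k\gtrsim\min\{1,|D_k|/\|d^k\|^2\}\gtrsim\|g^k\|^4$. Thus $f(x^{k+1})\le R_k-c\|g^k\|^8$, and $R_k$ decreases to a limit $R_\infty$.

Suppose that $f(x^{k_l+1})\to R_\infty$ for some indices $k_l\to\infty$. Then $g^{k_l}\to0$, so $d^{k_l}\to0$ and $f(x^{k_l})\to R_\infty$ as well. Start from the indices at which the maxima $R_k$ are attained, and repeat this argument $m+1$ times. Every large index is reached, so $g^k\to0$.

(i) Some iterate lies within an arbitrarily small distance $\varepsilon$ of $x^*$. By Lemma~\ref{corrector}, the correctors that follow it halve $\|v\|$ and have total length $O(\varepsilon)$. If they never end, then $\|v^k\|\to0$ geometrically, and so does $\|u^k\|$ by \eqref{switch}.

Otherwise a predictor occurs within $O(\varepsilon)$ of $x^*$, and Proposition~\ref{cycle} applies to it and to all later predictors. The iterates remain within $O(\varepsilon)$ of $x^*$, so $x^k\to x^*$. Let $\mathcal K$ consist of these predictors, and put $\rho_k=\|u^k\|$. Proposition~\ref{cycle} gives H3 and H4, and it gives H2 when $m\ge J$. Lemma~\ref{ratchet} completes the proof.

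(ii) Here $G\equiv0$. The proofs of Lemma~\ref{geometry}(i)--(ii) and Lemma~\ref{corrector} give the same estimates with all powers of $\rho$ deleted. So $\|P_kg^k\|\asymp\|g^k\|\asymp\|v^k\|$ near $x^*$. Every iteration there is a corrector, with $\|v^{k+1}\|\lesssim\|v^k\|^2$ and $\|x^{k+1}-x^k\|\lesssim\|v^k\|$.
\end{proof}

The linear factor in (i) may depend on $x^0$. For most nearby starting points it does not.

\begin{proposition}\label{unit}
Let $x^*=0$ be a valley minimizer of order $p$ with $r<n$, and let $m\ge J+1$. Let $x^0\ne0$ be close to $0$, with
\begin{equation}\label{generic}
\|u^0\|\ge\|x^0\|^{1+1/p},\qquad \|v^0\|\ge\|x^0\|^{3/2}.
\end{equation}
Then $\alpha_k=1$ for all $k$. Each predictor cycle has at most $J+1$ iterations, and it reduces $\|u\|$ by a factor tending to $(p-2)/(p-1)$. The set \eqref{generic} has Lebesgue density one at $0$.
\end{proposition}

\begin{proof}
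The initial correctors move $u$ by $O(\|x^0\|^2)=o(\|u^0\|)$. Initially $\|v\|\lesssim\rho^{p/(p+1)}$, and $2^Jp/(p+1)>p-1$. As in Step 2 above, a predictor therefore occurs at some $k\le J+1\le m$. There $R_k\ge f(x^0)\gtrsim\|x^0\|^3$, whereas \eqref{test} gives $f(x^k+d^k)-\sigma D_k\lesssim\|x^0\|^4$. Hence $\alpha_k=1$. Now apply Lemma~\ref{ratchet} and Proposition~\ref{cycle}. In a ball of radius $\varepsilon$, the points violating \eqref{generic} have $\|u\|\le\varepsilon^{1+1/p}$ or $\|v\|\le\varepsilon^{3/2}$, so their relative volume tends to zero.
\end{proof}

\subsection{Necessity of the memory}

We first show that the threshold in Theorem~\ref{main} is exact for Algorithm 1.

\begin{theorem}\label{sharp}
Let $x^*$ be a curved valley minimizer of order $p\ge6$ that satisfies \eqref{cubic}, and let $2^m<p$. Put $\nu=\min\{p/4,(p-1)/2^m\}>1$. If Algorithm 1 performs a predictor sufficiently close to $x^*$, then for some $c>0$ depending on $x^0$ and all large $k$,
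\[
\|x^k-x^*\|\ge c\,k^{-1/(\nu-1)} .
\]
For $m=0$, condition \eqref{cubic} is not needed.
\end{theorem}

\begin{proof}
Since $p$ is even and $p\ge6$, we have $2^m<p-1$, so $\nu>1$. Let $k$ be a late predictor and $\rho=\|u^k\|$. By Proposition~\ref{cycle}, $\|u^i\|\asymp\rho$ for $k-m\le i\le k$. We claim that
\[
\|v^{k-l}\|\lesssim\rho^{(2p-2)/2^l}\qquad(0\le l\le m).
\]
If $k-l$ is a predictor, this follows from \eqref{switch}. If it is a corrector, it follows by induction on $l$ from the last assertion of Lemma~\ref{corrector}. Lemma~\ref{geometry}(i) now gives $R_k\lesssim\rho^p+\rho^{(4p-4)/2^m}\lesssim\rho^{4\nu}$.

The valley is curved, so \eqref{peak} and \eqref{qform} give
\[
R_k\ge f(x^{k+1})\ge c\,\alpha_k^4\rho^4-C\rho^{p+2}.
\]
Hence $\alpha_k\rho\lesssim\rho^\nu$, and $\|u^{k'}\|\ge\rho-C\rho^\nu$. Apply Lemma~\ref{slow} along the predictors, and use Proposition~\ref{cycle}(i) between them.
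\end{proof}

For example, take $f(u,y)=u^p+z^2+z^3+z^4$ with $z=y-u^2$ and even $p\ge6$. The first part of the proof of Proposition~\ref{unit} does not use $m$, so a predictor occurs from every small starting point satisfying \eqref{generic}. From all these points, Algorithm 1 converges linearly \emph{if and only if} $2^m\ge p$.

The slowness at $m=0$ is not peculiar to Algorithm 1. Consider any method whose steps $s^k=x^{k+1}-x^k$ satisfy, for some $a,b>0$,
\begin{description}
\item[M1.] $\|\nabla^2f(x^k)s^k\|\le b\|g^k\|$;
\item[M2.] $f(x^k)-f(x^{k+1})\ge a\min\{\|g^k\|^2,\ \|g^k\|^{3/2}\|s^k\|\}$.
\end{description}

\begin{theorem}\label{monotone}
Let $x^*=0$ be a curved valley minimizer of order $p\ge6$. Given $a$ and $b$, there is a neighborhood $U$ of $0$ with the following property. If a sequence in $U$ satisfies M1--M2, $u^0\ne0$ and $f(x^0)\le2\varphi(u^0)$, then for some $c>0$ depending on $x^0$,
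\[
\|x^k\|\ge c\,(k+1)^{-4/(p-4)},\qquad f(x^k)\ge c\,(k+1)^{-4p/(p-4)} .
\]
\end{theorem}

The admissible starting points contain an open neighborhood of the punctured floor near $0$. From each of them, Algorithm 1 with $2^m\ge p$ converges linearly.

\begin{proof}
Consider one step $x\mapsto x^+=x+s$, and put $L=f(x)^{1/p}$ and $\zeta=u^+-u$. Since $f(x^+)\le f(x)$, Lemma~\ref{geometry}(i) gives
\[
\|u\|,\|u^+\|\lesssim L,\qquad \|v\|,\|v^+\|,\|g\|\lesssim L^{p/2}.
\]
Write $s=(\zeta,\gamma'(u)\zeta)+(0,z)$. Then
\[
z=v^+-v+\gamma_2(\zeta)+O(L\|\zeta\|^2).
\]
By M1 and Lemma~\ref{geometry}(ii), $\|z\|\lesssim\|H(0,z)\|\lesssim L^{p/2}$. As $\|\gamma_2(\zeta)\|\asymp\|\zeta\|^2$, we obtain
\begin{equation}\label{short}
\|\zeta\|\lesssim L^{p/4},\qquad |\varphi(u^+)-\varphi(u)|\lesssim L^{p-1}\|\zeta\|=o(L^p).
\end{equation}

We show by induction that $f(x^k)\le3\varphi(u^k)$. If $f(x)\le2\varphi(u)$, then \eqref{short} gives $f(x^+)\le2\varphi(u)\le3\varphi(u^+)$. If $2\varphi(u)<f(x)\le3\varphi(u)$, then \eqref{split} forces $\|g\|\gtrsim\|v\|\gtrsim L^{p/2}$. By M2,
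\[
f(x)-f(x^+)\gtrsim\min\{L^p,\,L^{3p/4}\|\zeta\|\}.
\]
Since $3p/4<p-1$, this decrease is at least $3|\varphi(u^+)-\varphi(u)|$ when $U$ is small. So $f-3\varphi$ does not increase, and the induction is complete.

It follows that $L\asymp\|u\|$ at every iterate. Then \eqref{short} yields $\|u^{k+1}\|\ge\|u^k\|-C\|u^k\|^{p/4}$, and Lemma~\ref{slow} applies.
\end{proof}

\begin{remark}
Conditions M1--M2 hold near $x^*$ for the following standard monotone methods.

(i) Let $d=-B_k^{-1}g$ with $c\|g\|I\preceq B_k\preceq CI$ and $\|HB_k^{-1}\|\le C$, and use an Armijo search with $\alpha\le1$. This includes the gradient method and regularized Newton methods. M1 is immediate. M2 follows from $|\langle g,s\rangle|\ge{\rm cond}(B_k)^{-1/2}\|g\|\|s\|$.

(ii) Consider trust-region Newton methods, or cubic regularization with a bounded parameter, with exact subproblem solutions \cite{CGT,NP}. A successful step satisfies $(H+\lambda I)s=-g$ with $\lambda\ge0$ and $H+\lambda I\succeq0$. Thus $\|Hs\|\le2\|g\|+\max\{-\lambda_{\min}(H),0\}\|s\|$. By Lemma~\ref{geometry}, $-\lambda_{\min}(H)\le C\|v\|\lesssim\|g\|$, which gives M1. The Cauchy decrease gives M2.
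\end{remark}

\section{Applications}\label{appl}

\subsection{The classical Newton method}

The directions of Algorithm 1 were designed for this analysis. The next result shows that the separation also occurs with no such design.

\begin{theorem}\label{newton}
Let $f(u,y)=(y-u^2)^2+u^p$ with even $p\ge6$, and let $d^k=-\nabla^2f(x^k)^{-1}\nabla f(x^k)$. There is $\varepsilon>0$ such that the following hold whenever $0<u^0<\varepsilon$ and $y^0<0$.
\begin{description}
\item[(i)] With H1 and any $m\ge1$, all steps are unit steps, $x^k\to0$ R-linearly, and $u^{k+2}/u^k\to(p-2)/(p-1)$.
\item[(ii)] With any steplengths $\alpha_k\in(0,1]$ such that $f(x^{k+1})\le f(x^k)$, we have $u^k\ge c\,(k+1)^{-4/(p-4)}$ for some $c>0$.
\end{description}
\end{theorem}

\begin{proof}
In this proof, put $v=y-u^2$. If $u>0$ and $v<0$, the Hessian is positive definite. Direct computation gives the $u$-component $\delta$ of $d$, the slope $D$, and the value of $v$ after a step of length $\alpha$:
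\[
\delta=-\frac{pu^{p-1}}{p(p-1)u^{p-2}+4|v|},\qquad D=-2v^2+pu^{p-1}\delta,\qquad v^+=(1-\alpha)v-\alpha^2\delta^2 .
\]
Thus $v^k<0$ and $0<u^{k+1}<u^k$ for all $k$.

(i) Put $\vartheta=1/((p-1)(p-2))$, and call a point \emph{high} if $|v|\ge\vartheta u^2$. The starting point is high. At a high point, $\delta=O(u^{p-3})$. The unit step has value at most $u^p+O(u^{4p-12})$, while
\[
f+\sigma D\ge u^p+(1-2\sigma)\vartheta^2u^4-O(u^{2p-4}).
\]
So it is accepted. It leads to $u'=u(1+o(1))$ and $v'=O(u^{2p-6})=o(u^{p-2})$.

The next direction therefore has $\delta'=-\frac{u}{p-1}(1+o(1))$ and $D'=O(u^p)$. Its unit step has value $u^4(p-1)^{-4}(1+o(1))$. The reference value still includes the high point, so it is at least $\vartheta^2u^4$. As $\vartheta>(p-1)^{-2}$, this step is also accepted. It leads to
\[
u''=\frac{p-2}{p-1}\,u\,(1+o(1)),\qquad |v''|=\frac{(u'')^2}{(p-2)^2}(1+o(1)).
\]
As $\vartheta<(p-2)^{-2}$, the new point is high again. Induction proves (i).

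(ii) If $v^2\le u^p$, then $\alpha^4\delta^4\le(v^+)^2\le f(x)\le2u^p$. If $v^2>u^p$, then $|\delta|\le(p/4)u^{p/2-1}$. In both cases $u^+\ge u-Cu^{p/4}$, and Lemma~\ref{slow} applies.
\end{proof}

\subsection{SQP methods and the Maratos effect}

We turn to the nonsmooth objective $\Phi=f+h\circ F$. Here $f:\R^n\to\R$ and $F:\R^n\to\R^l$ are $C^2$, and $h:\R^l\to\R$ is convex and positively homogeneous. The choice $h=\mu\|\cdot\|$, with any norm, gives the exact penalty function of $\min\{f(x):F(x)=0\}$.

\medskip
\noindent{\bf Assumption 1.} (i) $F(x^*)=0$, and for some $\lambda$ the Lagrangian $\mathcal L=f+\langle\lambda,F\rangle$ satisfies $\nabla\mathcal L(x^*)=0$. The matrix $W=\nabla^2\mathcal L(x^*)$ is positive definite on $\ker F'(x^*)$.

\noindent(ii) $\omega(z):=h(z)-\langle\lambda,z\rangle>0$ for all $z\ne0$.

\noindent(iii) $x^k\to x^*$, $x^k\ne x^*$, $F(x^k)+F'(x^k)d^k=0$, and $\|x^k+d^k-x^*\|=o(\|x^k-x^*\|)$.
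\medskip

Part (iii) is the usual setting of the Maratos effect: the directions are superlinear, and the question is whether the line search accepts them. The directional derivative is $D_k=\langle\nabla f(x^k),d^k\rangle-h(F(x^k))$. Define
\[
K:=\max_{z\ne0}\frac{\omega(z)}{\omega(-z)} .
\]
For $h=\mu\|\cdot\|$, part (ii) means $\mu>\|\lambda\|_*$, and $K=(\mu+\|\lambda\|_*)/(\mu-\|\lambda\|_*)$.

\begin{theorem}\label{maratos}
Let H1 and Assumption 1 hold, and let $(16/9)^m\ge3K+3/2$. Then $\alpha_k=1$ for all large $k$, and $x^k\to x^*$ Q-superlinearly.
\end{theorem}

For example, $m=5$ suffices if $\mu\ge1.5\|\lambda\|_*$, and $m=10$ suffices if $\mu\ge1.02\|\lambda\|_*$.

\begin{proof}
Normalize $\Phi(x^*)=0$, and put
\[
e^k=x^k-x^*,\quad N_k=\|e^k\|^2,\quad F_k=F(x^k),\quad A_k=\tfrac12\langle e^k,We^k\rangle,\quad \chi(e)=\tfrac12F''(x^*)[e,e].
\]
Since $\Phi=\mathcal L+\omega\circ F$, Taylor's formula gives, uniformly for $\alpha\in[0,1]$,
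\begin{equation}\label{expand}
\begin{aligned}
F(x^k+\alpha d^k)&=(1-\alpha)F_k+\alpha^2\chi(e^k)+o(N_k),\\
\Phi(x^k+\alpha d^k)&=(1-\alpha)^2A_k+\omega\big((1-\alpha)F_k+\alpha^2\chi(e^k)\big)+o(N_k),\\
D_k&=-2A_k-\omega(F_k)+o(N_k).
\end{aligned}
\end{equation}
If $\|F_k\|=O(N_k)$, then $F'(x^*)e^k=O(N_k)$, so $A_k\asymp N_k$. If instead $\|F_k\|/N_k$ is large, then $\omega(F_k)$ dominates $A_k$. Hence $\Phi(x^k)\gtrsim N_k$ and $D_k<0$ for all large $k$.

{\bf Step 1: one late unit step suffices.} This step is in the spirit of \cite{PT}. By \eqref{expand}, $\Phi(x^k+d^k)=O(N_k)$. So there is $C_0$ such that the unit step is accepted whenever $k$ is large and $\|F_k\|\ge C_0N_k$. Suppose that $\|F_k\|<C_0N_k$ and $\alpha_{k-1}=1$. Then
\[
\Phi(x^k+d^k)-\sigma D_k=O(N_k)=o(N_{k-1}),\qquad R_k\ge\Phi(x^{k-1})\gtrsim N_{k-1},
\]
because $m\ge1$. So again $\alpha_k=1$. It remains to rule out that $\alpha_k\le1/2$ for all large $k$. Suppose that this happens. Then $\|F_k\|<C_0N_k$ and $A_k\asymp N_k$.

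{\bf Step 2: a limiting sequence.} By \eqref{expand} and the sublinearity of $\omega$,
\[
\Phi(x^k+\alpha d^k)-\Phi(x^k)-\sigma\alpha D_k\le-(1-\sigma)\alpha\big(2A_k+\omega(F_k)\big)+C\alpha^2N_k+o(N_k).
\]
So a fixed small power of $1/2$ passes \eqref{gll} for all large $k$, and the $\alpha_k$ range over a finite set. Also $e^{k+1}=(1-\alpha_k)e^k+o(\|e^k\|)$. By a diagonal argument, there are indices $k_l\to\infty$ such that, for every integer $i$,
\[
\alpha_{k_l+i}\to t_i,\qquad e^{k_l+i}/\|e^{k_l+i}\|\to\bar e,\qquad F_{k_l+i}/N_{k_l+i}\to z_i .
\]
The unit vector $\bar e$ does not depend on $i$. Put $A=\frac12\langle\bar e,W\bar e\rangle>0$ and $\chi=\chi(\bar e)$. The first line of \eqref{expand} becomes
\[
z_i=(1-t_i)z_{i+1}-t_i\,\frac{t_i}{1-t_i}\,\chi .
\]
The $z_i$ are bounded and the $t_i$ are bounded away from zero. Iterating forward gives $z_i=-\theta_i\chi$, where
\[
\theta_i=\sum_{s\ge i}\Big(t_s\prod_{i\le\iota<s}(1-t_\iota)\Big)\frac{t_s}{1-t_s}.
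\]
The weights in parentheses sum to one. With $t:=\min_it_i$, we therefore have $t/(1-t)\le\theta_i\le1$.

{\bf Step 3: $t\ge1/4$.} Suppose that $t\le1/8$, and choose $i$ with $t_i=t$. The trial steplength $b=2t$ is rejected at iteration $k_l+i$. Now $(1-b)\theta_i\ge(1-2t)t/(1-t)\ge b^2$. After division by $N_{k_l+i}$, the limit of the trial value is thus
\[
(1-b)^2A+\big((1-b)\theta_i-b^2\big)\omega(-\chi).
\]
This is strictly less than $A+\theta_i\omega(-\chi)-\sigma b\,(2A+\theta_i\omega(-\chi))$, which is the corresponding limit of $\Phi+\sigma bD$. So $b$ passes even the monotone test, a contradiction. Hence $t_i\in\{1/4,1/2\}$ and $\theta_i\in[1/3,1]$ for all $i$.

{\bf Step 4: the unit step is accepted.} By Step 3, $\lim_lN_{k_l-m}/N_{k_l}\ge(16/9)^m$. The unit step is rejected at $k_l$, and $R_{k_l}\ge\Phi(x^{k_l-m})$. Dividing by $N_{k_l}$ and passing to the limit, we get
\[
\omega(\chi)\ \ge\ (16/9)^m\big(A+\tfrac13\omega(-\chi)\big)-\sigma\big(2A+\omega(-\chi)\big)\ >\ K\omega(-\chi).
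\]
The last inequality uses $A>0$, $\sigma<1/2$ and the assumption on $m$. It contradicts the definition of $K$.
\end{proof}

\begin{proposition}\label{maratos-sharp}
Suppose that $K>4(16/9)^m$, or that $m=0$ and $K>1$. Then there is a problem with two variables and one quadratic constraint on which the exact Newton--SQP directions satisfy Assumption 1 with this $K$, but H1 rejects every unit step and the convergence is only linear.
\end{proposition}

\begin{proof}
Take $F(u,y)=y+Qu^2$ with $Q>0$, $f=u^2+F$, and $h=\mu|\cdot|$ with $\mu=(K+1)/(K-1)$. Then $x^*=0$, $\lambda=-1$, $\mathcal L=u^2$ and $\omega(z)=\mu|z|+z$. Started with this multiplier, Newton--SQP keeps it, and a step of length $\alpha$ gives
\[
u^+=(1-\alpha)u,\qquad F^+=(1-\alpha)F+\alpha^2Qu^2 .
\]
Fix $t\in\{1/4,1/2\}$ and $\theta=t/(1-t)$. Start on the curve $F=-\theta Qu^2$ with $u\ne0$. There $\Phi=(1+\theta(\mu-1)Q)u^2$ and $D\ge-2\Phi$. A step of length $t$ stays on the curve and multiplies $\Phi$ by $(1-t)^2$, so it passes \eqref{gll}. As long as only such steps are taken, $R_k\le(1-t)^{-2m}\Phi(x^k)$.

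If $K>4(16/9)^m$, take $t=1/4$. The trial steplengths $1$ and $1/2$ give $F^+=Qu^2$ and $F^+=Qu^2/12$. Both are rejected if
\[
\tfrac1{12}(\mu+1)Q>(16/9)^m\big(1+\tfrac13(\mu-1)Q\big),
\]
which holds for large $Q$. If $m=0$ and $K>1$, take $t=1/2$ and $Q=1$. The unit step is rejected because $(\mu+1)u^2>\mu u^2=\Phi$.

In both cases $\alpha_k=t$ for all $k$, while $x^k+d^k=(0,Q(u^k)^2)$.
\end{proof}

\section{Conclusion}\label{concl}

The memory of the GLL rule changes the order of convergence. In curved valleys it replaces the sublinear rates of standard monotone methods by a linear rate, and each additional stored value doubles the order of degeneracy that Algorithm 1 can handle. For exact penalty functions, a memory logarithmic in $K$ restores superlinear convergence with no correction step.

The results have limits. The general linear rate is proved for the directions of Algorithm 1, and for pure Newton directions we treat only the family in Theorem~\ref{newton}. The monotone lower bound concerns methods satisfying M1--M2, and it says nothing about curvilinear searches or methods using higher derivatives. The examples in Proposition~\ref{maratos-sharp} start on special curves. Whether a bounded memory gives linear convergence at every minimizer of an analytic function remains open.

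\end{document}
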